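\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.2cm]{geometry}
\def\R{\mathbb{R}}
\def\U{{\bf u}}
\def\e{{\bf e}}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\numberwithin{equation}{section}

\begin{document}
\title{On the Uniqueness in the Large of Couette--Poiseuille Flow\\ in a Periodic Channel at High Reynolds Number}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study steady, spatially periodic Navier--Stokes flows in a plane no-slip channel, assuming only that their kinetic energy stays bounded as the viscosity tends to zero. If the walls move in the same direction and the flux is not zero, we prove that every limit is the Couette--Poiseuille flow or, for certain profiles with flow reversal, one explicit parallel flow with a flat core. If the Couette--Poiseuille profile has no zeros, it is the only such solution at small viscosity. For equal wall velocities and a prescribed pressure gradient, this holds with no restriction on the size of the solution. We deduce that travelling waves in plane Poiseuille flow can keep a finite amplitude only if their speed tends to the mean velocity or to zero. For walls at rest we obtain Poiseuille's law up to a constant, but not uniqueness.
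\end{abstract}

\section{Introduction}
Leray's problem asks for a steady viscous flow of arbitrary flux through a channel with straight outlets, converging to Poiseuille flow in each outlet. Amick \cite{AM} and Ladyzhenskaya \& Solonnikov \cite{LS} solved it for small flux. The solutions of \cite{LS} exist for every flux, and what might prevent their convergence is the presence of bounded, non-parallel steady flows in a straight channel. The underlying question is thus the uniqueness \emph{in the large} of the parallel flow.

Most known results are local. After the work of Rabier \cite{Ra} and of Sha, Wang \& Xie \cite{SWX1}, it was shown by Galdi, Gazzola, Korobkov, Ren \& Sperone \cite{GGKRS} that concave Couette--Poiseuille flows without reversal are isolated for every flux. They also showed that the linearization can degenerate when there is reversal.

Two recent results concern large solutions. Sha, Wang \& Xie \cite{SWX2} proved that a bounded axisymmetric flow in a pipe is the Hagen--Poiseuille flow, provided its axial velocity is non-negative. Gui, Xie \& Xu \cite{GXX} classified the vanishing viscosity limits in a periodic strip, taking as a hypothesis that the limit is a classical $C^2$ solution of the Euler equations. Solutions with prescribed boundary layers were constructed in \cite{FPZ,JT}. These results do not exclude flows with large eddies and vortex sheets, which is what simulations of plane channel flow display \cite{FV}.

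Our objective is to treat periodic flows with no hypothesis on their sign, their streamlines or their convergence. Fix $L>0$, set $\Omega=(\R/L\mathbb Z)\times(-1,1)$, and consider
\begin{equation}\label{NS}
\left\{\begin{array}{l}
-\nu\Delta\U+(\U\cdot\nabla)\U+\nabla p=\nu P\,\e_1,\quad \nabla\cdot\U=0\quad\mbox{in }\Omega,\\[4pt]
\U(x,\pm1)=c_\pm\e_1,\qquad \displaystyle\int_{-1}^1u_1(x,y)\,dy=\Phi .
\end{array}\right.
\end{equation}
The \emph{data} are $c_-,c_+,\Phi$. The unknowns are $\U=(u_1,u_2)$, the periodic function $p$ and the constant $P$, so that $-\nu P$ is the mean pressure gradient. Weak solutions are smooth in $\overline\Omega$. The Couette--Poiseuille flow is $\U=F(y)\e_1$, $P=-F''$, where $F$ is the polynomial of degree at most two with
$$F(\pm1)=c_\pm,\qquad \int_{-1}^1F\,dy=\Phi .$$
Dividing $\U$ by $\nu$ gives a flow of unit viscosity, so $\nu\to0$ is the regime of large flux. For solutions that are bounded in $L^2(\Omega)$ as $\nu\to0$, we prove the following.
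\begin{itemize}
\item[(1)] If $c_-=c_+$, then $|P|\Phi^6$ is bounded; see Theorem \ref{drag}. In particular, between walls at rest, the pressure drop is at most a constant multiple of the laminar one.
\item[(2)] If $c_-c_+>0$ and $\Phi\ne0$, every limit is a parallel flow; see Theorem \ref{limit}. Its profile is $F$, or possibly the flat-core profile \eqref{flat} when $F$ changes sign and $\Phi c_+>0$.
\item[(3)] If $F$ has no zeros in $[-1,1]$, then $\U=F\e_1$ for small $\nu$; see Theorem \ref{unique}. When $c_-=c_+$ and $P$ is prescribed in place of $\Phi$, the $L^2$ bound is not needed.
\item[(4)] Travelling waves in plane Poiseuille flow become parallel unless their speed tends to the mean velocity or to zero; see Corollary \ref{waves}.
\end{itemize}
We do not solve Leray's problem. Our solutions are periodic, and (2) and (3) do not cover walls at rest.

The proofs rest on the band of streamlines that carry the flux through the channel. The flux of vorticity across each of them is fixed by $P$. We show that the vorticity cannot vary much along them, and this bounds first $P$ and then the Dirichlet integral, uniformly in $\nu$. The no-slip condition therefore survives in the limit, which can then be identified by unique continuation from the walls.

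Section \ref{s2} collects the basic identities. Sections \ref{s3}, \ref{s4} and \ref{s5} prove (1), (2) and (3), and Section \ref{s6} proves (4). Section \ref{s7} records the origin of the methods and what remains open.

\section{Reformulation in terms of the stream function}\label{s2}
Write $\U=(\psi_y,-\psi_x)$ with $\psi(x,-1)=0$, and let $\omega=\Delta\psi$. Then
\begin{equation}\label{vort}
\nu\Delta\omega=\U\cdot\nabla\omega\ \mbox{ in }\Omega,\qquad \psi(x,-1)=0,\quad\psi(x,1)=\Phi,\quad\psi_y(x,\pm1)=c_\pm .
\end{equation}
In particular, $\omega$ obeys the maximum and minimum principles. Since $\psi_x=0$ on the walls, integration by parts gives
$$E\doteq\int_\Omega\omega^2=\int_\Omega|\nabla\U|^2=\int_\Omega|\nabla^2\psi|^2 .$$
The reflection $x\mapsto-x$ changes the signs of $c_\pm$, $\Phi$ and $P$ simultaneously.

Let $\tau_\pm$ be the mean value of $\omega$ on $y=\pm1$. Note that $\Delta u_1=\omega_y$. Integrating the first component of \eqref{NS} along each wall, and then over $\Omega$, we find
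\begin{equation}\label{wall}
\int_0^L\omega_y(x,\pm1)\,dx=-PL,\qquad \tau_--\tau_+=2P .
\end{equation}
The field $\nabla\omega-\nu^{-1}\omega\U$ is solenoidal. Hence, for every Lipschitz function $\theta$ equal to $0$ on the lower wall and to $1$ on the upper wall,
\begin{equation}\label{flux}
\int_\Omega\nabla\theta\cdot\big(\nabla\omega-\nu^{-1}\omega\U\big)=-PL .
\end{equation}
If $\theta$ is locally a function of $\psi$, the term containing $\U$ vanishes.

Next, let $\gamma\subset\Omega$ be a smooth non-contractible simple closed curve on which $\psi=t$. Let $\Omega_-$ and $\Omega_+$ be the parts of $\Omega$ below and above it, and let $n$ be its normal pointing into $\Omega_+$. Multiply \eqref{vort} by $\psi-t$ and integrate over $\Omega_\pm$. The convective term vanishes, and Green's formula gives
\begin{equation}\label{split}
\int_{\Omega_-}\omega^2=I-c_-\tau_-L+tPL,\qquad \int_{\Omega_+}\omega^2=-I+c_+\tau_+L+(\Phi-t)PL,
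\end{equation}
where $I=\int_\gamma\omega\,\partial_n\psi\,ds$. Multiplying by $\psi$ over all of $\Omega$, we obtain in the same way
\begin{equation}\label{energy}
E=PL(\Phi-2c)\qquad\mbox{if }c_-=c_+=c .
\end{equation}

Until the end of Section \ref{s3} we assume
\begin{equation}\label{hyp}
0<\nu\le1,\qquad\|\U\|_{L^2(\Omega)}\le M,\qquad|c_\pm|\le M,
\end{equation}
and $C$ denotes constants depending only on $L$ and $M$. Clearly $|\Phi|\le C$.

\begin{lemma}\label{crude}
Under \eqref{hyp} we have $E\le C\nu^{-1}$, $|P|\le C\nu^{-1}$ and $\|\omega\|_{L^\infty}\le C\nu^{-5}$.
\end{lemma}
\begin{proof}
The field ${\bf v}=\U-F\e_1$ has zero flux and vanishes on the walls. Thus $\nu\int|\nabla{\bf v}|^2=-\int F'v_1v_2\le C$, which is the first bound. The second follows on testing the first component of \eqref{NS} with $1-y^2$.

The $L^q$ theory of the clamped biharmonic problem gives
$$\|\psi\|_{W^{3,q}}\le C_q\big(1+\nu^{-1}\|(\U\cdot\nabla)\U\|_{L^q}\big).$$
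For $q=3/2$ the right-hand side is at most $C\nu^{-2}$, so $\|\U\|_{L^\infty}+\|\nabla\U\|_{L^3}\le C\nu^{-2}$. Taking $q=3$ then gives the third bound.
\end{proof}

\section{Uniform bounds on the pressure drop and the Dirichlet integral}\label{s3}
By reflection we may suppose $\Phi>0$. Let $t\in(0,\Phi)$ be a regular value of $\psi$, and consider the component of $\{\psi<t\}$ that contains the lower wall. Exactly one of its boundary curves separates it from the upper wall, and we call this curve $\gamma_t$. If $s<t$, then $\gamma_s$ lies below $\gamma_t$. We denote by $R(s,t)$ the closed annulus between them, and put
$$\Lambda(s,t)=\max_{R(s,t)}|\omega| .$$
The annulus may contain eddies, in which $\psi$ takes values outside $[s,t]$.

\begin{lemma}\label{band}
Let $0<s<t<\Phi$ be regular values, and write $h=t-s$, $R=R(s,t)$, $\Lambda=\Lambda(s,t)$.
\begin{itemize}
\item[(i)] $|P|\le C\Lambda h^{-2}$.
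\item[(ii)] Let $a<b$. Suppose that $R$ contains two arcs joining $\gamma_s$ to $\gamma_t$, with $\omega<a$ on one and $\omega>b$ on the other. Then $b-a\le C\nu^{1/2}h^{-3/2}\Lambda$.
\end{itemize}
\end{lemma}
\begin{proof}
Choose $\chi\in C_c^\infty(s,t)$ with $0\le\chi\le1$, $|\chi'|\le C/h$ and $\int\chi^2\ge h/2$. The function $\chi(\psi)$ vanishes near $\partial R$ and is constant along streamlines. Testing \eqref{vort} on $R$ with $\chi(\psi)^2\omega$, we get
\begin{equation}\label{cacc}
\int_R\chi(\psi)^2|\nabla\omega|^2\le4\int_R\chi'(\psi)^2|\U|^2\omega^2\le C\Lambda^2h^{-2}.
\end{equation}
Let $X(r)=\int_s^r\chi^2$. Use \eqref{flux} with $\theta=X(\psi)/X(t)$ in $R$, extended by $0$ below $R$ and by $1$ above it. This gives $|P|\le Ch^{-1}\int_R\chi(\psi)|\U||\nabla\omega|$, and (i) follows from \eqref{cacc}.

To prove (ii), we may assume that the arcs are simple and piecewise smooth, and that they meet $\partial R$ only at their ends. They are disjoint, so they cut $R$ into two curvilinear rectangles. Let $V$ be one of them. Choose $\beta\in C_c^\infty(a,b)$ with $0\le\beta\le1$, $|\beta'|\le C/(b-a)$ and $\int\beta\ge(b-a)/2$.

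Apply Stokes' theorem on $V$ to the form $X(\psi)\beta(\omega)\,d\omega$. This form vanishes on the two arcs and on $\gamma_s$. On the side lying in $\gamma_t$ we have $X(\psi)=X(t)$, and $\omega$ passes from one side of $[a,b]$ to the other. Since $d\psi\wedge d\omega=-\U\cdot\nabla\omega\,dx\wedge dy$, it follows that
$$\Big|\int_V\chi(\psi)^2\beta(\omega)\,\U\cdot\nabla\omega\Big|=X(t)\int\beta\ \ge\ \tfrac14h(b-a).$$
On the other hand, $\chi(\psi)^2\beta(\omega)$ vanishes near $\partial V$. By \eqref{vort} and \eqref{cacc}, the left-hand side is therefore at most
$$C\nu\Big(\frac1{b-a}\int_R\chi(\psi)^2|\nabla\omega|^2+\frac1h\int_R\chi(\psi)|\U||\nabla\omega|\Big)\le\frac{C\nu}{h^2}\Big(\frac{\Lambda^2}{b-a}+\Lambda\Big).$$
As $b-a\le2\Lambda$, we conclude that $(b-a)^2\le C\nu h^{-3}\Lambda^2$.
\end{proof}

\begin{theorem}\label{drag}
Assume \eqref{hyp}.
\begin{itemize}
\item[(i)] If $c_-=c_+$, possibly zero, then $|P|\Phi^6\le C$.
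\item[(ii)] If $c_-c_+>0$ and $|\Phi|\ge\nu^{1/6}$, then $E$ is bounded by a constant depending only on $L$, $M$ and positive lower bounds for $|c_\pm|$ and $|\Phi|$.
\end{itemize}
\end{theorem}
\begin{proof}
If $|\Phi|<\nu^{1/6}$, then (i) follows from Lemma \ref{crude}. So we assume $\Phi\ge\nu^{1/6}$ and set $\eta=\Phi/164$.

\smallskip
\underline{Step 1: Choice of streamlines.} By the coarea formula and Sard's theorem, for $j=0,\dots,81$ there is a regular value $t_j\in(2j\eta,(2j+1)\eta)$ such that
\begin{equation}\label{good}
\int_{\gamma_{t_j}}|\U|\,ds\le\frac{4M^2}{\eta},\qquad\int_{\gamma_{t_j}}\frac{\omega^2}{|\U|}\,ds\le\frac{4E}{\eta}.
\end{equation}
Each curve has length at least $L$. By the Schwarz inequality, each therefore contains a point where
$$|\omega|\le K\doteq\frac{4M\sqrt E}{L\eta}.$$

\underline{Step 2: A pointwise bound for $\omega$.} For $k=0,\dots,20$, let $R_k=R(t_{2k},t_{81-2k})$ and $\Lambda_k=\max_{R_k}|\omega|$. We claim that
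\begin{equation}\label{iter}
\Lambda_{k+1}\le K+C\nu^{1/2}\eta^{-3/2}\Lambda_k,\qquad k=0,\dots,19.
\end{equation}
Suppose $\Lambda_{k+1}>K$, and take $K<a<b<\Lambda_{k+1}$. Assume that $\omega>b$ at some point of $R_{k+1}$; the case $\omega<-b$ is symmetric. By the maximum principle, this point is joined to $\partial R_k$ by an arc in $R_k\cap\{\omega>b\}$. Suppose the arc ends on the lower curve $\gamma_{t_{2k}}$; the upper curve is treated in the same way. The arc then crosses both
$$R(t_{2k},t_{2k+1})\qquad\mbox{and}\qquad R(t_{2k+1},t_{2k+2}).$$
By Step 1 there is a point of $\gamma_{t_{2k+1}}$ where $\omega<a$. The minimum principle joins it to $\partial R_k$ by an arc in $R_k\cap\{\omega<a\}$. Whichever boundary curve this second arc reaches, it crosses one of the same two annuli. Lemma \ref{band}(ii) gives $b-a\le C\nu^{1/2}\eta^{-3/2}\Lambda_k$. Letting $a\to K$ and $b\to\Lambda_{k+1}$ proves \eqref{iter}.

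Since $\nu^{1/2}\eta^{-3/2}\le C\nu^{1/4}$, twenty applications of \eqref{iter} and Lemma \ref{crude} yield
$$\Lambda_{20}\le CK+C\nu^5\Lambda_0\le C\big(\Phi^{-1}\sqrt E+1\big).$$

\underline{Step 3: Conclusion.} Take $\gamma=\gamma_{t_{40}}$ in \eqref{split}. By Lemma \ref{band}(i) on $R_{20}$ and by \eqref{good},
\begin{equation}\label{PI}
|P|+|I|\le C\Phi^{-2}\big(\Phi^{-1}\sqrt E+1\big).
\end{equation}
If $c_-=c_+$, then $E\le C|P|$ by \eqref{energy}. Thus $|P|\Phi^6\le C\big((|P|\Phi^6)^{1/2}+1\big)$, which proves (i).

For (ii), multiply the identities \eqref{split} by $c_+$ and $c_-$ respectively, and add them. Using \eqref{wall}, we obtain
$$c_+\int_{\Omega_-}\omega^2+c_-\int_{\Omega_+}\omega^2=(c_+-c_-)I+PL\big(c_+t_{40}+c_-(\Phi-t_{40})-2c_-c_+\big).$$
Because $c_-$ and $c_+$ have the same sign, this gives $E\min|c_\pm|\le C(|I|+|P|)$. Together with \eqref{PI}, it bounds $E$.
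\end{proof}

\section{The vanishing viscosity limit}\label{s4}
We call \emph{flat-core profile} a function
\begin{equation}\label{flat}
U(y)=\kappa\,(y_1-y)_+^2+\kappa\,(y-y_2)_+^2,\qquad\kappa\ne0,\quad-1<y_1<y_2<1 .
\end{equation}
Its values at $\pm1$ and its integral determine $\kappa,y_1,y_2$. Hence at most one such profile is compatible with given data.

We need two facts about a function $w\in H^2$ defined on one side of a horizontal line, with $w=0$ and $\nabla w=0$ on that line. Let $d$ be the distance to the line. On a square $Q$ of side $d$ resting on the line, the Sobolev and Poincar\'e inequalities give $\sup_Q|w|\le Cd\|\nabla^2w\|_{L^2(Q)}$. Therefore
\begin{equation}\label{od}
w=o(d)\quad\mbox{as }d\to0,\mbox{ uniformly in }x .
\end{equation}
The second fact is the following unique continuation property.

\begin{lemma}\label{uc}
If, in addition, $|\Delta w|\le C|w|/d$ near the line, then $w=0$ near the line.
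\end{lemma}
\begin{proof}
Take the line to be $y=0$, and let $\varphi=-\lambda\sqrt y$ with $\lambda>0$. We claim that
\begin{equation}\label{carl}
\int e^{2\varphi}|\Delta v|^2\ge\frac{\lambda^3}{16}\int y^{-5/2}e^{2\varphi}|v|^2\qquad\forall v\in H^2_0\big((\R/L\mathbb Z)\times(0,1)\big).
\end{equation}
By density and Fatou's lemma, it suffices to consider smooth $v$ with compact support. On a Fourier mode in $x$ we have $\Delta=(\partial_y-k)(\partial_y+k)$ with $k\ge0$. For a real weight $g$ and a compactly supported $f$, expanding the square in terms of $e^gf$ gives
$$\int e^{2g}|(\partial_y\mp k)f|^2dy\ge\int\big((g'\pm k)^2+g''\big)e^{2g}|f|^2dy .$$
Apply this first to $\partial_y-k$ with $g=\varphi$, keeping only the term $\varphi''=\lambda y^{-3/2}/4$. Then apply it to $\partial_y+k$ with $g=\varphi+\frac12\log\varphi''$. This weight is convex and satisfies $g'\le-\lambda/(2\sqrt y)$, so \eqref{carl} follows.

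Now let $v$ be $w$ times a cut-off in $y$ that equals $1$ on $[0,\delta]$, with $\delta$ small. For large $\lambda$ the contribution of $\{y<\delta\}$ to the left-hand side of \eqref{carl} is absorbed by the right-hand side. Hence $\int_{y<\delta}e^{2\varphi}w^2\le Ce^{-2\lambda\sqrt\delta}$. Letting $\lambda\to\infty$ gives $w=0$ for $y<\delta$.
\end{proof}

\begin{proposition}\label{main}
Let $(\U_n,P_n)$ solve \eqref{NS} with $\nu_n\to0$ and with data converging to $(c_-,c_+,\Phi)$, where $c_-\ne0$ and $c_+\ne0$. Suppose that the Dirichlet integrals $E_n$ are bounded. Then, along a subsequence, $P_n\to P$ and $\U_n\to U(y)\e_1$ weakly in $H^1(\Omega)$. Moreover, $\psi_n$ converges uniformly in $\overline\Omega$, and $\U_n$ and $\omega_n$ converge locally uniformly in $\Omega$. Finally, either $U=F$ and $P=-F''$, or $U$ is a flat-core profile with the limiting data and $P=-2\kappa$.
\end{proposition}
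\begin{proof}
Along a subsequence, $\psi_n\to\psi$ weakly in $H^2(\Omega)$ and uniformly. The limit satisfies the boundary conditions in \eqref{vort}. We write $\U$ and $\omega$ for its velocity and vorticity.

\smallskip
\underline{Step 1: Interior compactness.} Let $d$ be the distance to the nearest wall. By \eqref{od}, for all small $\delta>0$ and $0<d\le4\delta$,
\begin{equation}\label{collar}
\frac34\le\frac{\psi}{c_-d}\le\frac54\ \mbox{ near }y=-1,\qquad\frac34\le\frac{\Phi-\psi}{c_+d}\le\frac54\ \mbox{ near }y=1 .
\end{equation}
Fix a smooth $\zeta:\R\to[0,1]$ equal to $0$ on $(-\infty,1]$ and to $1$ on $[2,\infty)$. In the two collars $\{d\le4\delta\}$ define, respectively,
$$\theta_n=\zeta\big(\psi_n/(c_-\delta)\big),\qquad\theta_n=\zeta\big((\Phi_n-\psi_n)/(c_+\delta)\big),$$
and put $\theta_n=1$ elsewhere. For large $n$ this function is smooth, equals $0$ for $d\le\delta/2$, and equals $1$ for $d\ge3\delta$. It also satisfies $\U_n\cdot\nabla\theta_n=0$ and $|\nabla\theta_n|\le C_\delta|\U_n|$. Testing \eqref{vort} with $\theta_n^4\omega_n$, we find
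$$\|\nabla(\theta_n^2\omega_n)\|_{L^2}\le C_\delta\big\||\U_n|\theta_n\omega_n\big\|_{L^2}\le C_\delta\|\U_n\|_{L^8}\|\theta_n^2\omega_n\|_{L^4}^{1/2}\|\omega_n\|_{L^2}^{1/2}.$$
By the Sobolev inequality, $\theta_n^2\omega_n$ is bounded in $H^1$. As $\delta$ is arbitrary, $\omega_n$ is bounded in $H^1_{\rm loc}(\Omega)$.

The oscillation of $\omega_n$ on a disc equals its oscillation on the boundary circle. Hence the Courant--Lebesgue lemma shows that the $\omega_n$ are locally equicontinuous. So $\omega_n\to\omega$ locally uniformly and weakly in $H^1_{\rm loc}$. Consequently $\U_n\to\U$ locally uniformly, and $\psi\in W^{2,q}_{\rm loc}$ for all $q<\infty$. The limit $\omega$ obeys the weak maximum and minimum principles on compact subsets of $\Omega$, and
\begin{equation}\label{euler}
\U\cdot\nabla\omega=0 .
\end{equation}
Finally, use \eqref{flux} with the function equal to $\theta_n$ in the lower collar and to $1$ above it. This shows that $P_n$ is bounded, so we may assume $P_n\to P$.

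\smallskip
\underline{Step 2: Regularity up to the walls.} Sard's theorem holds for $W^{2,q}_{\rm loc}$ functions in the plane when $q>2$ \cite{dP}. By \eqref{collar}, there are therefore non-contractible closed $C^1$ curves $\Gamma_\pm\subset\Omega$, arbitrarily close to the walls $y=\pm1$, on which $\psi$ is constant and $\nabla\psi\ne0$. Near these curves $\psi$ can be used as a $C^1$ coordinate. Thus \eqref{euler} and the continuity of $\omega$ show that $\omega$ has constant values $a$ on $\Gamma_-$ and $b$ on $\Gamma_+$. In the region $R$ between the curves, $\omega$ takes values between $a$ and $b$.

Suppose $a>b$; the case $a<b$ is symmetric, and if $a=b$ then $\omega$ is constant in $R$. For small $\varepsilon>0$, let $T$ be the truncation to $[b+\varepsilon,a-\varepsilon]$. For large $n$, we may use \eqref{flux} with
$$\theta=\frac{a-\varepsilon-T(\omega_n)}{a-b-2\varepsilon}\quad\mbox{in }R,$$
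extended by $0$ below $R$ and by $1$ above it. The term containing $\U_n$ is a multiple of $\int_R\U_n\cdot\nabla(T(\omega_n)^2)$. It vanishes, because $T(\omega_n)$ is constant near each of $\Gamma_\pm$ and $\U_n$ has zero flux through closed curves. Hence
$$\int_R|\nabla T(\omega_n)|^2=P_nL(a-b-2\varepsilon).$$
Letting $n\to\infty$ and then $\varepsilon\to0$, we get $\int_R|\nabla\omega|^2\le|P|L|a-b|$.

Every vertical line contains a segment in $R$, of length at most $2$, that joins $\Gamma_-$ to $\Gamma_+$. Therefore $L(a-b)^2\le2\int_R|\nabla\omega|^2$. Combining the two inequalities gives $\int_R|\nabla\omega|^2\le2LP^2$. Letting $\Gamma_\pm$ approach the walls, we conclude that $\omega\in H^1(\Omega)$. By elliptic regularity, $\U\in H^2(\Omega)\subset C(\overline\Omega)$.

\smallskip
\underline{Step 3: Continuation across a horizontal line.} Suppose that $\U=U_0\e_1$ on a line $y=y_0\in[-1,1)$, with $U_0$ constant. If $U_0=0$, suppose also that the trace of $\omega$ on this line is a constant $\omega_0\ne0$. We claim that $\U=U(y)\e_1$, with $U''=-P$, in some strip immediately above the line.

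Now let $d=y-y_0$. Both $u_2$ and $\nabla u_2$ vanish on the line, since $\partial_yu_2=-\partial_xu_1$. If $U_0=0$, the same is true of $u_1-\omega_0d$ and its gradient. By continuity in the first case and by \eqref{od} in the second,
$$\U=m(d)\big(\e_1+o(1)\big),\qquad\psi-\psi|_{y=y_0}=\big(1+o(1)\big)\int_0^dm,$$
where $m=U_0$ or $m=\omega_0d$, respectively. Hence the streamlines just above the line are graphs over $\R/L\mathbb Z$, and along each of them $|\U|$ varies by at most a factor $2$. By \eqref{euler}, $\omega=f(\psi)$ in the region they fill, with $f\in H^1_{\rm loc}$.

On a compact band of these streamlines, the level curves of $\psi_n$ are also graphs for large $n$. We may therefore use \eqref{flux} with $\theta$ a smooth function of $\psi_n$ that changes from $0$ to $1$ across the band. Passing to the limit and using the coarea formula, we obtain
\begin{equation}\label{PB}
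f'(t)\int_{\{\psi=t\}}|\U|\,ds=-PL\,{\rm sign}\,u_1\qquad\mbox{for a.e.\ such level }t,
\end{equation}
where the integral is over the graph. In particular $|\nabla\omega|=|f'(\psi)||\U|\le2|P|$. Then \eqref{euler} gives
$$|\Delta u_2|=|\omega_x|=\frac{|u_2||\omega_y|}{|u_1|}\le\frac{C|u_2|}{d}.$$
By Lemma \ref{uc}, $u_2=0$ in a strip above the line. There $\U=U(y)\e_1$, and \eqref{PB} becomes $U''=-P$. This proves the claim. The same statement holds below a line.

\smallskip
\underline{Step 4: Identification of the limit.} Let $(-1,y_1)$ be the largest interval on which $\U=U(y)\e_1$ for a single polynomial $U$ with $U''=-P$. It is not empty, by Step 3 and $c_-\ne0$. Since $\U\in H^2$, the profile and its derivative match across any horizontal line. So if $y_1<1$, Step 3 forces $U(y_1)=U'(y_1)=0$. Define $(y_2,1)$ in the same way, starting from the upper wall.

If $y_1\ge y_2$, the two polynomials coincide. Indeed, they either agree on an interval, or have the same double zero and the same second derivative. The boundary conditions and the flux then give $U=F$.

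If $y_1<y_2$, then $\U$ and $\omega$ vanish on both lines $y=y_1$ and $y=y_2$. By the maximum principle, $\omega=0$ between them. There $\psi$ is harmonic with constant boundary values, so it is affine in $y$, and $\U=0$. Thus $U$ has the form \eqref{flat} with $\kappa=-P/2$.
\end{proof}

\begin{theorem}\label{limit}
Let $\U_n$ solve \eqref{NS} with $\nu_n\to0$ and with data converging to $(c_-,c_+,\Phi)$, where $c_-c_+>0$ and $\Phi\ne0$. Suppose that $\U_n$ is bounded in $L^2(\Omega)$. Then $\U_n$ is bounded in $H^1(\Omega)$, and every limit point is either $F\e_1$ or the flat-core flow with these data. The second alternative can occur only if $F$ changes sign and $\Phi c_+>0$. In all other cases, $P_n\to-F''$ and $\U_n\to F\e_1$ in $L^q(\Omega)$ for every $q<\infty$.
\end{theorem}
\begin{proof}
Theorem \ref{drag}(ii) bounds $E_n$, so Proposition \ref{main} applies to every subsequence. It remains to examine when a flat-core profile $U$ has the same data as $F$. By reflection take $\kappa>0$, so that $c_\pm>0$ and $\Phi>0$.

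Suppose that $F\ge0$ on $[-1,1]$. If $F''\ge2\kappa$, then $F-U$ is convex and vanishes at $\pm1$, so $F-U\le0$. If $F''<2\kappa$, then $F-U\ge0$ on $[y_1,y_2]$, and by concavity also on $[-1,y_1]$ and $[y_2,1]$. In either case $F-U$ has one sign and zero integral. Hence $F=U$, which is impossible. So $F$ changes sign.
\end{proof}

\section{Uniqueness in the large}\label{s5}
Let $\psi_*(y)=\int_{-1}^yF$. The following identity is a nonlinear form of McLeod's identity used in \cite{GGKRS}. Its axisymmetric counterpart is due to Sha, Wang \& Xie \cite{SWX2}.

\begin{lemma}\label{mcleod}
Suppose that $F>0$ on an open interval $J\supset[-1,1]$. Let $\psi$ solve \eqref{vort} and take its values in $\psi_*(J)$. Define $Y:\overline\Omega\to J$ by $\psi=\psi_*(Y)$. Then $\sigma=Y-y$ belongs to $H^2_0(\Omega)$, and
\begin{equation}\label{id}
\int_\Omega F(Y)\big((\Delta\sigma)^2+2|\nabla^2\sigma|^2\big)=F''\int_\Omega\big(|\nabla Y|^4-1\big).
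\end{equation}
\end{lemma}
\begin{proof}
The boundary conditions give $Y=\pm1$ and $\nabla Y=\e_2$ on the walls. Since $\U\cdot\nabla Y=0$,
$$\int_\Omega\sigma\,\U\cdot\nabla\omega=\int_\Omega\omega u_2=\frac12\int_\Omega\partial_x(u_1^2-u_2^2)=0 .$$
Testing \eqref{vort} with $\sigma$ therefore gives $\int\omega\Delta\sigma=0$, that is,
\begin{equation}\label{first}
\int_\Omega\Big(F(Y)(\Delta Y)^2+F'(Y)|\nabla Y|^2\Delta Y\Big)=0 .
\end{equation}
The field ${\bf Z}=F(Y)\big(\nabla^2Y\,\nabla Y-\Delta Y\,\nabla Y\big)-\frac12F'(Y)|\nabla Y|^2\nabla Y$ satisfies
$$\nabla\cdot{\bf Z}=F(Y)\big(|\nabla^2Y|^2-(\Delta Y)^2\big)-\tfrac32F'(Y)|\nabla Y|^2\Delta Y-\tfrac12F''|\nabla Y|^4 .$$
On the walls ${\bf Z}\cdot\e_2=-\frac12F'(\pm1)$, so $\int\nabla\cdot{\bf Z}=-\frac12F''|\Omega|$. Using this to eliminate the second term of \eqref{first}, we obtain \eqref{id}.
\end{proof}

\begin{proposition}\label{exact}
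In the setting of Proposition \ref{main}, suppose that $U=F$ and that $F$ has no zeros in $[-1,1]$. Then, for large $n$ in the subsequence, $\U_n=F_n\e_1$, where $F_n$ is the Couette--Poiseuille profile with the data of $\U_n$.
\end{proposition}
\begin{proof}
By reflection we may take $F>0$. Since $\psi_n\to\psi_*$ uniformly and $F_n\to F$, Lemma \ref{mcleod} applies for large $n$, with $F_n(Y_n)$ bounded below by a positive constant. The functions $\sigma_n$ are bounded in $H^2$ and tend to zero uniformly, hence also in $W^{1,4}$.

Suppose that $\varepsilon_n=\|\nabla^2\sigma_n\|_{L^2}>0$ for infinitely many $n$. The term of $|\nabla Y_n|^4-1$ that is linear in $\sigma_n$ is $4\partial_y\sigma_n$, which integrates to zero. Thus \eqref{id} gives
$$\varepsilon_n^2\le C\int_\Omega\big(|\nabla\sigma_n|^2+|\nabla\sigma_n|^4\big)\le C\|\nabla\sigma_n\|_{L^2}^2+o(\varepsilon_n^2).$$
By compactness, a subsequence of $\sigma_n/\varepsilon_n$ converges weakly in $H^2_0$ to a function $\sigma\ne0$.

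Let $\phi_n=\psi_n-\int_{-1}^yF_n$ and $w_n=\Delta\phi_n$. Since
$$\phi_n=F_n\sigma_n+\tfrac12F_n'\sigma_n^2+\tfrac16F_n''\sigma_n^3,$$
we have $\phi_n/\varepsilon_n\to\phi=F\sigma$ weakly in $H^2_0$. Equation \eqref{vort} reads
$$F_n\partial_xw_n-F_n''\partial_x\phi_n+\nabla\cdot\big(w_n(\U_n-F_n\e_1)\big)=\nu_n\Delta w_n .$$
Divide by $\varepsilon_n$ and pass to the limit in the sense of distributions, using $\U_n-F_n\e_1\to0$ in $L^2$. We find
$$0=\partial_x\big(F\Delta\phi-F''\phi\big)=\nabla\cdot\big(F^2\nabla\sigma_x\big).$$
As $\sigma_x\in H^1_0(\Omega)$, it vanishes, and so $\phi=\phi(y)$.

Next take $G\in C_c^\infty(0,\Phi)$. For large $n$, the functions $G(\psi_n)$ are supported in a fixed compact subset of $\Omega$. Testing \eqref{vort} with $G(\psi_n)$ removes the convective term. Since $F_n'$ is harmonic, this gives $\int w_n\Delta(G(\psi_n))=0$. Moreover,
$$\Delta(G(\psi_n))=G'(\psi_n)\omega_n+G''(\psi_n)|\U_n|^2\longrightarrow(G\circ\psi_*)''\quad\mbox{uniformly}.$$
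Dividing by $\varepsilon_n$, we obtain $\int_{-1}^1\phi''(G\circ\psi_*)''dy=0$. Every test function on $(-1,1)$ has the form $G\circ\psi_*$, so $\phi''''=0$. Since $\phi\in H^2_0(-1,1)$, it follows that $\phi=0$. This contradicts $\sigma\ne0$.
\end{proof}

\begin{theorem}\label{unique}
Suppose that $F$ has no zeros in $[-1,1]$.
\begin{itemize}
\item[(i)] For every $M$ there is $\nu_0=\nu_0(F,L,M)>0$ such that, for $\nu<\nu_0$, every solution of \eqref{NS} with $\|\U\|_{L^2(\Omega)}\le M$ equals $F\e_1$.
\item[(ii)] Let $c_-=c_+$, and replace the flux condition in \eqref{NS} by the requirement $P=-F''$. Then there is $\nu_0=\nu_0(F,L)>0$ such that, for $\nu<\nu_0$, the problem has no solution other than $F\e_1$.
\end{itemize}
\end{theorem}
\begin{proof}
In (i) we have $c_-c_+>0$ and $\Phi\ne0$. A sequence of other solutions with $\nu_n\to0$ would converge to $F\e_1$ by Theorem \ref{limit}, in contradiction with Proposition \ref{exact}.

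For (ii), write $c=c_\pm$, so that $F=c+\frac P2(1-y^2)$. Let $\U_n$ be solutions with $\nu_n\to0$ and fluxes $\Phi_n$. The Poincar\'e inequality gives $|\Phi_n-2c|\le C\sqrt{E_n}$. By \eqref{energy}, $E_n$ and $\Phi_n$ are therefore bounded, and Proposition \ref{main} applies to a subsequence.

A flat-core limit would have $\kappa=-P/2$, $y_1=-y_2<0$ and $c=\kappa(1+y_1)^2$. Then $F(0)=c-\kappa$ would have the sign opposite to that of $c$, which is excluded. So the limit is the polynomial with boundary values $c$ and second derivative $-P$, namely $F$. By Proposition \ref{exact}, $\U_n=F_n\e_1$ for large $n$. Finally, $F_n''=-P$ gives $F_n=F$.
\end{proof}

No concavity of $F$ is required in this theorem.

\section{Travelling waves in plane Poiseuille flow}\label{s6}
Consider the time-dependent Navier--Stokes equations in $\Omega$, with both walls at rest and mean velocity $V>0$. The Poiseuille flow is $\frac32V(1-y^2)\e_1$, and it has $P=3V$. Non-trivial travelling waves are known to bifurcate from it; see \cite{LWZ}, and \cite{DW} for their asymptotic structure. In its own frame, a wave of speed $c$ solves \eqref{NS} with
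$$c_\pm=-c,\qquad\Phi=2(V-c),\qquad F=\tfrac32V(1-y^2)-c .$$

\begin{corollary}\label{waves}
Take a sequence of travelling waves of period $L$ and mean velocity $V$, with viscosities $\nu_n\to0$, bounded kinetic energy and speeds $c_n\to c\in\R$.
\begin{itemize}
\item[(i)] The quantity $P_n|c_n-V|^6$ is bounded.
\item[(ii)] If $c\ne0$ and $c\ne V$, the cross-stream velocity tends to zero in $L^q(\Omega)$ for all $q<\infty$. If, moreover, $c\notin(V,\frac32V)$, the waves converge to the Poiseuille flow and $P_n\to3V$.
\item[(iii)] If $c<0$ or $c>\frac32V$, the waves coincide with the Poiseuille flow for large $n$.
\end{itemize}
\end{corollary}
\begin{proof}
Part (i) is Theorem \ref{drag}(i). Part (ii) follows from Theorem \ref{limit}: the two conditions for a flat-core limit hold together only when $V<c<\frac32V$. In (iii) the profile $F$ has no zeros, so Proposition \ref{exact} applies.
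\end{proof}

The simulations of Falkovich \& Vladimirova \cite{FV} show a jet meandering between wall vortices, with $P$ of order $\nu^{-1/2}$ and a speed near $0.8V$. By part (i), if exact travelling waves with bounded energy and speed follow this friction law as $\nu\to0$, they must satisfy $c-V=O(\nu^{1/12})$.

\section{Origin of the methods and open questions}\label{s7}
Integrating the vorticity equation between streamlines goes back to Prandtl and Batchelor \cite{Ba}. Relation \eqref{PB} is their condition with a pressure gradient, and it is used heuristically for the jet in \cite{FV}. The continuity estimate in Step 1 of Proposition \ref{main} is the classical argument for monotone functions; see \cite{SSSZ} for its use with solenoidal drifts. The rigidity of Euler flows without stagnation points in a strip is due to Hamel \& Nadirashvili \cite{HN}. Here stagnation points are allowed, and the no-slip condition takes the place of that hypothesis.

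The linear multiplier behind Lemma \ref{mcleod} is McLeod's \cite[Chapter 10]{HM}, as extended in \cite{GGKRS}. Its nonlinear version appears in \cite{SWX2}, and the integration by parts is familiar from the thin-film equation \cite{DGG}. The contributions of the present paper are the uniform bounds of Theorem \ref{drag} and the identification of the limit without any assumed convergence or regularity. Together they bring every solution of bounded energy within reach of that identity when $F$ has no zeros.

Several questions remain open. For walls at rest, Theorem \ref{drag} and \eqref{energy} bound the Dirichlet integral. However, the collars \eqref{collar} are lost, and we cannot exclude separated flow next to the walls. This is the case relevant to Leray's problem, for which periodicity must also be removed. We do not know whether the flat-core profile actually occurs as a limit, or whether the energy bound can be dropped when the flux is prescribed.

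\begin{thebibliography}{99}
\bibitem{AM} C.J. Amick, Steady solutions of the Navier--Stokes equations in unbounded channels and pipes, Ann. Scuola Norm. Sup. Pisa 4 (1977), 473--513.
\bibitem{Ba} G.K. Batchelor, On steady laminar flow with closed streamlines at large Reynolds number, J. Fluid Mech. 1 (1956), 177--190.
\bibitem{DGG} R. Dal Passo, H. Garcke, G. Gr\"un, On a fourth-order degenerate parabolic equation: global entropy estimates, existence, and qualitative behavior of solutions, SIAM J. Math. Anal. 29 (1998), 321--342.
\bibitem{DW} K. Deguchi, A. Walton, Bifurcation of nonlinear Tollmien--Schlichting waves in a high-speed channel flow, J. Fluid Mech. 843 (2018), 53--97.
\bibitem{dP} L. De Pascale, The Morse--Sard theorem in Sobolev spaces, Indiana Univ. Math. J. 50 (2001), 1371--1386.
\bibitem{FV} G. Falkovich, N. Vladimirova, Turbulence appearance and non-appearance in thin fluid layers, arXiv:1711.04580.
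\bibitem{FPZ} M. Fei, X. Pan, J. Zhao, Vanishing viscosity limit of the Navier--Stokes equations in a horizontally periodic strip, arXiv:2312.14376.
\bibitem{GGKRS} G.P. Galdi, F. Gazzola, M. Korobkov, X. Ren, G. Sperone, On the uniqueness and structural stability of Couette--Poiseuille flow in a channel for arbitrary values of the flux, arXiv:2602.16460.
\bibitem{GXX} C. Gui, C. Xie, H. Xu, A selection principle for 2D steady Euler flows via the vanishing viscosity limit, arXiv:2601.08647.
\bibitem{HN} F. Hamel, N. Nadirashvili, Shear flows of an ideal fluid and elliptic equations in unbounded domains, Comm. Pure Appl. Math. 70 (2017), 590--608.
\bibitem{HM} S.P. Hastings, J.B. McLeod, \emph{Classical Methods in Ordinary Differential Equations}, Amer. Math. Soc., 2012.
\bibitem{JT} Z. Jia, T. Tao, Prandtl--Batchelor flow in a periodic channel with counter-moving walls, arXiv:2611.34443.
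\bibitem{LS} O.A. Ladyzhenskaya, V.A. Solonnikov, Determination of solutions of boundary value problems for stationary Stokes and Navier--Stokes equations having an unbounded Dirichlet integral, Zap. Nauchn. Sem. LOMI 96 (1980), 117--160.
\bibitem{LWZ} H. Li, Y. Wang, Z. Zhang, Neutral curves and traveling waves in plane Poiseuille flow, arXiv:2607.21265.
\bibitem{Ra} P.J. Rabier, Invertibility of the Poiseuille linearization for stationary two-dimensional channel flows: symmetric case; nonsymmetric case, J. Math. Fluid Mech. 4 (2002), 327--350 and 351--373.
\bibitem{SSSZ} G. Seregin, L. Silvestre, V. \v{S}ver\'ak, A. Zlato\v{s}, On divergence-free drifts, J. Differential Equations 252 (2012), 505--540.
\bibitem{SWX1} K. Sha, Y. Wang, C. Xie, Uniqueness and uniform structural stability of Poiseuille flows with large fluxes in two-dimensional strips, arXiv:2305.14853.
\bibitem{SWX2} K. Sha, Y. Wang, C. Xie, Rigidity of Hagen--Poiseuille flows in a straight pipe, arXiv:2612.01767.
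\end{thebibliography}
\end{document}
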